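\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[left=3.2cm,right=3.2cm,top=2.5cm,bottom=2.5cm]{geometry}

\newenvironment{Proof}{\par\noindent{\it Proof.}}{\hfill$\scriptstyle\blacksquare$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\norm}[1]{\|{#1}\|}

\title{A short proof of the upper bound on the smallest singular value of a square random matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an $n\times n$ matrix whose entries are i.i.d., centered and of variance one. Tatarko proved in 2018 that its smallest singular value satisfies $\Prob(s_n(A)>\varepsilon^{-2}n^{-1/2})\le C\varepsilon+Cn^{-1/2}$. We prove this in about a page, with $\sqrt2\,\varepsilon$ on the right-hand side. The proof resamples one column and uses symmetry, the triangle inequality and the Cauchy--Schwarz inequality. It needs no nets and no small ball estimates. Resampling several columns gives an exponential tail with absolute constants.
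\end{abstract}

\section{Introduction}

The smallest singular value $s_n(A)$ of an $n\times n$ matrix $A$ is its distance to the set of singular matrices, and it governs the sensitivity of the system $Ax=y$ to errors in $y$. For a matrix with i.i.d. entries of mean zero and variance one, its typical size is $n^{-1/2}$. This was established in the Gaussian case by Edelman~\cite{E} and Szarek~\cite{S}, and under subgaussian or fourth moment assumptions by Rudelson and Vershynin~\cite{RV1,RV2}. Nguyen and Vu~\cite{NV} obtained an exponential upper tail for subgaussian entries, and Wei~\cite{W} treated the intermediate singular values.

With no moments beyond the second, the lower bound is due to Rebrova and Tikhomirov~\cite{RT}. The upper bound is Theorem~1 of Tatarko~\cite{T}, which states that, with an absolute constant $C$,
\begin{equation}\label{tatarko}
\Prob\left(s_n(A)>\frac1{\varepsilon^2}\,n^{-\frac12}\right)\le C\varepsilon+\frac C{\sqrt n}
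\qquad\text{for all }\varepsilon>0.
\end{equation}
Her proof follows the scheme of~\cite{RV1}. It relies on the refined nets of~\cite{RT}, on splitting the sphere into compressible and incompressible vectors, and on a Littlewood--Offord inequality involving the least common denominator. The same scheme has since been used for combinatorial matrices~\cite{LLY,SSYY}.

Recently, Fernandez and Polavarapu~\cite{FP} extended Wei's theorem to heavy-tailed entries that are independent but need not be identically distributed. For the smallest singular value they obtain
$$
\Prob\left(s_n(A)>Ctn^{-\frac12}\right)\le e^{-c\min(t,n)},\qquad t\ge1,
$$
where $C,c>0$ depend on the L\'evy concentration function of the entries. Their argument uses a distance theorem, a lower bound for the smallest singular value of rectangular matrices, small ball estimates for linear images, and nets adapted to the Hilbert--Schmidt norm.

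In this note we show that~\eqref{tatarko} requires none of these tools. Call a random vector $X\in\R^n$ \emph{isotropic} if $\E XX^t$ is the identity matrix, that is, if $\E\langle X,f\rangle^2=1$ for every unit vector $f$. A vector with independent coordinates of mean zero and variance one is isotropic. Thus the following theorem contains~\eqref{tatarko}, with $C=\sqrt2$ and without the term $C/\sqrt n$.

\begin{theorem}\label{main}
Let $A$ be an $n\times n$ random matrix with i.i.d. isotropic columns. Then for every $\varepsilon>0$
$$
\Prob\left(s_n(A)>\frac1{\varepsilon^2}\,n^{-\frac12}\right)\le\sqrt2\,\varepsilon.
$$
\end{theorem}

Tatarko expected that $\varepsilon^{-2}$ in~\eqref{tatarko} could be replaced by $\varepsilon^{-1}$. With a constant depending on the law of the entries, this follows from~\cite{FP}. A variant of our argument gives it with an absolute constant. The next theorem is not used in the proof of Theorem~\ref{main}.

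\begin{theorem}\label{tail}
Let $A$ be as in Theorem~\ref{main}. Then for every integer $1\le k\le n$ and every $t>0$
\begin{equation}\label{tailbound}
\Prob\left(s_n(A)>tn^{-\frac12}\right)\le\sqrt{k!}\left(\frac2t\right)^{k/2}.
\end{equation}
Moreover, this probability is at most $2\sqrt2/t$ for all $t>0$, and at most $2^{1-t/4}$ for $0<t\le2n$.
\end{theorem}

Let us explain the idea behind Theorem~\ref{main}. As in~\cite{RV1,T}, we test $A^{-1}$ on the normal to the span of $n-1$ columns of $A$. The hard part of those proofs is to show that its image has length at least of order $\sqrt n$, and this is where anti-concentration enters. Instead, we resample the remaining column and obtain a second matrix $A'$ with the same normal. The $n+1$ columns now available satisfy a linear relation. By symmetry, each coefficient of the normalized relation is typically $O(n^{-1/2})$, and this forces \emph{at least one} of $s_n(A)$ and $s_n(A')$ to be $O(n^{-1/2})$. We need not know which one, since $A$ and $A'$ are independent copies of each other once their common columns are fixed.

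Several ingredients come from earlier work. The test vector is that of Rudelson and Vershynin~\cite{RV1}, and its version for a block of columns appears in~\cite{W,FP}. Nguyen and Vu~\cite{NV} already used the kernel vector of an $n\times(n+1)$ matrix to bound $s_n(A)$ from above, together with subgaussian concentration and delocalization estimates. Inequality~\eqref{decoupling} below is the simplest case of the standard decoupling argument (see, for example,~\cite{CTV}). What we add is the comparison of $A$ with $A'$ in Lemma~\ref{two}, which allows these ingredients to be combined using second moments alone.

\section{Preliminaries}

All matrices are real, and $\norm{\cdot}$ is the Euclidean norm. For an $n\times n$ matrix $A$ we have $s_n(A)=\min_{\norm z=1}\norm{Az}$. Thus $\norm{Az}\ge s_n(A)\norm z$ for all $z$, and $A$ is invertible whenever $s_n(A)>0$. We write $(B,X)$ for the matrix formed by the columns of $B$ followed by those of $X$, and $P_B$ for the orthogonal projection onto $(\operatorname{Im}B)^\perp$. We allow $B$ to have no columns, in which case $P_B$ is the identity.

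The only auxiliary fact we need is deterministic. For Theorem~\ref{main} it is used with $k=1$, so that $X,Y$ are vectors and $a,b$ are numbers.

\begin{lemma}\label{two}
Let $B$ be an $n\times(n-k)$ matrix and let $X,Y$ be $n\times k$ matrices. Suppose that $A=(B,X)$ and $A'=(B,Y)$ satisfy $s_n(A),s_n(A')\ge\lambda>0$. If $v=(w,a,b)\in\R^{n-k}\times\R^k\times\R^k$ and $Bw+Xa+Yb=0$, then
$$
\lambda\norm v\le2\norm{P_BXa}.
$$
\end{lemma}

\begin{Proof}
Put $x=P_BXa$. Since $x-Xa\in\operatorname{Im}B$, there is $u$ such that $Bu+Xa=x$. Subtracting this from $Bw+Xa+Yb=0$ gives $B(w-u)+Yb=-x$. So $A$ maps $(u,a)$ to $x$ and $A'$ maps $(w-u,b)$ to $-x$. Hence both $(u,a)$ and $(w-u,b)$ have norm at most $\norm x/\lambda$. It remains to apply the triangle inequality to $v=(u,a,0)+(w-u,0,b)$.
\end{Proof}

\section{Proof of Theorem~\ref{main}}

Fix $\lambda>0$ and put $p=\Prob(s_n(A)>\lambda)$. Write $A=(B,X)$, where $X$ is the last column. Let $Y$ be a copy of $X$ independent of $A$, and set
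$$
A'=(B,Y),\qquad M=(B,X,Y),\qquad
\mathcal E=\{s_n(A)>\lambda\text{ and }s_n(A')>\lambda\}.
$$
Given $B$, the matrices $A$ and $A'$ are independent and have the same law. Therefore
\begin{equation}\label{decoupling}
\Prob(\mathcal E)=\E\left[\Prob\big(s_n(A)>\lambda\,|\,B\big)^2\right]\ge p^2.
\end{equation}

If $M$ has rank $n$, let $v\in\R^{n+1}$ be a unit vector spanning its kernel; otherwise let $v=0$. The numbers $v_1^2,\dots,v_{n+1}^2$ are determined by $M$, and permuting the columns of $M$ permutes them in the same way. As the columns are i.i.d., these numbers have equal expectations. Their sum is at most $1$, so
\begin{equation}\label{coordinate}
\E v_n^2\le\frac1{n+1}.
\end{equation}

If $B$ has rank $n-1$, let $d=\norm{P_BX}$; otherwise let $d=0$. In the first case $d=|\langle X,f\rangle|$, where $f$ is a unit normal to $\operatorname{Im}B$. Since $X$ is isotropic and independent of $B$, conditioning on $B$ gives
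\begin{equation}\label{distance}
\E d^2\le1.
\end{equation}

On $\mathcal E$ the matrix $A$ is invertible, so $M$ has rank $n$ and $B$ has rank $n-1$. Lemma~\ref{two}, with $a=v_n$, then shows that $\lambda\le2|v_n|d$ on $\mathcal E$. By \eqref{decoupling}--\eqref{distance} and the Cauchy--Schwarz inequality,
$$
\lambda p^2\le\lambda\,\Prob(\mathcal E)\le2\,\E\big(|v_n|d\big)\le\frac2{\sqrt{n+1}}.
$$
For $\lambda=\varepsilon^{-2}n^{-1/2}$ this yields $p^2\le2\varepsilon^2$, as required.
\hfill$\scriptstyle\blacksquare$

\section{Proof of Theorem~\ref{tail}}

We resample $k$ columns and replace $v_n$ and $d$ by determinants. Put $\lambda=tn^{-1/2}$ and write $A=(B,X)$, where $X$ now consists of the last $k$ columns. Define $p,Y,A',M$ and $\mathcal E$ as in the previous section. Inequality~\eqref{decoupling} holds for the same reason.

If $M$ has rank $n$, let $V$ be an $(n+k)\times k$ matrix whose columns form an orthonormal basis of $\ker M$; otherwise let $V=0$. For a $k$-element set $I\subset\{1,\dots,n+k\}$, let $V_I$ consist of the rows of $V$ indexed by $I$. The number $(\det V_I)^2$ is a principal minor of $VV^t$, which is either zero or the orthogonal projection onto $\ker M$. So it does not depend on the choice of basis and, by permuting the columns of $M$, its expectation does not depend on $I$. The Cauchy--Binet formula gives $\sum_I(\det V_I)^2=\det(V^tV)\le1$. Hence, for the set $J=\{n-k+1,\dots,n\}$ indexing the columns of $X$,
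\begin{equation}\label{minor}
\E(\det V_J)^2\le\binom{n+k}k^{-1}\le\frac{k!}{n^k}.
\end{equation}

If $B$ has rank $n-k$, let $Q=Q(B)$ be a $k\times n$ matrix whose rows form an orthonormal basis of $(\operatorname{Im}B)^\perp$; otherwise let $Q=0$. Given $B$ of rank $n-k$, the $k\times k$ matrix $Z=(z_{ij})=QX$ has independent isotropic columns. The classical computation of the second moment of a determinant then gives
\begin{equation}\label{det}
\E\big((\det Z)^2\,|\,B\big)
=\sum_{\sigma,\tau}\operatorname{sgn}(\sigma\tau)\prod_{j=1}^k\E\big(z_{\sigma(j)j}\,z_{\tau(j)j}\,|\,B\big)=k!,
\end{equation}
where $\sigma,\tau$ run over the permutations of $\{1,\dots,k\}$, because the product is $1$ for $\sigma=\tau$ and $0$ otherwise. Thus $\E(\det Z)^2\le k!$.

On $\mathcal E$ both $M$ and $B$ have full rank. For any $y\in\R^k$, Lemma~\ref{two} applied to $v=Vy$ gives
$$
\lambda\norm y\le2\norm{P_BXV_Jy}=2\norm{ZV_Jy}.
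$$
So on $\mathcal E$ all singular values of $ZV_J$ are at least $\lambda/2$, and $|\det Z\,\det V_J|\ge(\lambda/2)^k$. By \eqref{decoupling}, \eqref{minor}, \eqref{det} and the Cauchy--Schwarz inequality,
$$
\left(\frac\lambda2\right)^kp^2\le\E|\det Z\,\det V_J|\le\frac{k!}{n^{k/2}},
$$
which is~\eqref{tailbound}.

The bound $p\le2\sqrt2/t$ is the case $k=2$ when $n\ge2$, and follows from Markov's inequality when $n=1$. The bound $p\le2^{1-t/4}$ is trivial for $t<2$. For $2\le t\le2n$, take $k=\lfloor t/2\rfloor$ to get
$$
p^2\le\frac{k!}{k^k}\le2^{1-k}\le2^{2-t/2}.
$$
The middle inequality follows by induction on $k$ from $(1+1/k)^k\ge2$.
\hfill$\scriptstyle\blacksquare$

\begin{Remark}\rm
In the range $t\le2n$, a bound that is uniform in the dimension and in the law of the entries cannot decay faster than exponentially in $t$. Let $n\ge2$, and let the entries be i.i.d., equal to $\pm\sqrt n$ with probability $\frac1{2n}$ each and to $0$ otherwise. Then $A/\sqrt n$ is a signed permutation matrix with probability $n!\,n^{-n}(1-\frac1n)^{n(n-1)}\ge e^{-2n}$, and in that case $s_n(A)=\sqrt n$. Thus $\Prob(s_n(A)>tn^{-1/2})\ge e^{-4t}$ for $t=n/2$.
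\end{Remark}

\begin{Remark}\rm
The entries within a column need not be independent. For example, let the rows of an $n\times n$ matrix $G$ be independent and uniform on the vectors in $\{-1,0,1\}^n$ with exactly $m$ nonzero coordinates, where $1\le m\le n$. Theorem~\ref{main} applied to $\sqrt{n/m}\,G^t$ gives $\Prob\big(s_n(G)>\sqrt m/(\varepsilon^2n)\big)\le\sqrt2\,\varepsilon$, which contains \cite[Theorem~1.1]{SSYY}. On the other hand, \eqref{coordinate} and~\eqref{minor} use that the columns have the same law, so our argument does not cover the inhomogeneous matrices of~\cite{FP}.
\end{Remark}

\end{document}
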